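# Rotations by cycle popping: a short proof of the poset theorem for stable generalized allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karzanov showed that, under a "gapless" condition on the choice functions, stable generalized allocations correspond to the closed functions on a weighted poset of O(|V||E|²) rotations, and that this poset can be built in weakly polynomial time. We give a short proof from the axioms. It pops cycles among the fixed points of one monotone map, and it allows general choice functions on both sides of the market. It also lowers the bound on the number of rotations to |V||E|, which is sharp up to a constant factor.

## 1. Introduction

### The model

Let $G=(V,E)$ be a simple bipartite graph with sides $W$ (workers) and $F$ (firms) and capacities $b\in\mathbb Z_+^E$, the largest being $b^{\max}$. All vectors are integral. We write $|z|$ for the sum of the coordinates of $z$, and $\wedge,\vee$ for the coordinatewise minimum and maximum. Unit and indicator vectors are $\mathbf 1_e$ and $\mathbf 1_S$.

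Each vertex $v$ has a *choice function* $C=C_v$, given by an oracle. It acts on the vectors $0\le z\le b$ indexed by the set $E_v$ of edges at $v$. It satisfies $0\le C(z)\le z$ and, whenever $z\le z'$:

- **(A1)** if $C(z')\le z$, then $C(z)=C(z')$;
- **(A2)** $C(z')\wedge z\le C(z)$;
- **(A3)** $|C(z)|\le |C(z')|$.

A vector $z$ is *acceptable* if $C(z)=z$. For acceptable $z,z'$, write $z\preceq z'$ if $C(z\vee z')=z'$. At an acceptable $z$, an edge $e$ is *interesting* if $z(e)<b(e)$ and $C(z+\mathbf 1_e)\ne z$. A pair $(a,c)$ of distinct edges is a *tandem* at $z$ if $C(z+\mathbf 1_a)=z+\mathbf 1_a-\mathbf 1_c$. (Such an equation always presupposes that the argument lies in the domain.) The *gapless condition* is:

- **(C)** if $z^1\preceq z^2\preceq z^3$, each $(a,c^k)$ is a tandem at $z^k$, and $c^1=c^3$, then $c^2=c^1$.

Applying the choice functions of one side simultaneously gives maps $C_F,C_W$ on $\mathcal B=\{x\in\mathbb Z^E:0\le x\le b\}$. They also satisfy (A1)–(A3). A vector $x\in\mathcal B$ is *stable* if it is acceptable for both maps and no edge is interesting at $x$ for both. The set $\mathcal S$ of stable vectors carries the relation $\preceq$ of $C_F$.

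For $x\in\mathcal S$, let $I$ be the set of edges interesting for $C_F$ at $x$. Let $s$ equal $b$ on $I$ and $x$ elsewhere. A *rotation at $x$* is a cyclic sequence $L=(a_1,c_1,\dots,a_k,c_k)$ of distinct edges such that, for all $i$ modulo $k$,

$$C_F(x+\mathbf 1_{a_i})=x+\mathbf 1_{a_i}-\mathbf 1_{c_i},\qquad C_W(s-\mathbf 1_{c_i})=x-\mathbf 1_{c_i}+\mathbf 1_{a_{i+1}}.\tag{1}$$

Put $\chi^L=\sum_i(\mathbf 1_{a_i}-\mathbf 1_{c_i})$. Let $\mathcal R$ be the set of all rotations at all stable vectors.

Given a finite strict order $\lessdot$ with positive integer weights $\tau$, an integer function $0\le\xi\le\tau$ is *closed* if $K\lessdot L$ and $\xi(L)>0$ imply $\xi(K)=\tau(K)$.

**Theorem.**

1. *$\mathcal S$ is a nonempty distributive lattice. The rotations at $x$ are edge-disjoint, and $L\mapsto x+\chi^L$ is a bijection from them to the immediate successors of $x$.*

*Let $x^{\min}$ be the least element of $\mathcal S$, and suppose now that every $C_v$ satisfies (C).*

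2. *There are an order $\lessdot$ and weights $\tau$ on $\mathcal R$ such that*
$$\xi\mapsto x^{\min}+\sum_{L\in\mathcal R}\xi(L)\chi^L$$
*is an isomorphism from the lattice of closed functions onto $\mathcal S$. Moreover, $L$ is a rotation at the image of $\xi$ if and only if $\xi+\mathbf 1_L$ is closed.*
3. *$|\mathcal R|\le\sum_v\deg(v)^2\le |V||E|$.*
4. *The vector $x^{\min}$ and the poset $(\mathcal R,\tau,\lessdot)$ can be computed with $O(|V||E|^2\log(b^{\max}+2)+|V|^2|E|^3)$ evaluations of $C_F$ and $C_W$, and $O(|E|)$ arithmetic operations per evaluation.*

A *full route* goes from the least to the greatest stable vector, each time applying some rotation as often in succession as possible. By part 2, the full routes are exactly the linear extensions of $\lessdot$, with each $L$ used once, with weight $\tau(L)$. So $K\lessdot L$ if and only if $K$ precedes $L$ in every full route, which is how [K1] defines the order.

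### Previous work and what is new

The lattice property is due to Alkan and Gale [AG]. Rotation posets were constructed by Irving and Leather [IL] for stable marriages, by Dean and Munshi [DM] for stable allocations, and by Faenza and Zhang [FZ] for choice functions with unit capacities.

Karzanov [K1, Propositions 3.2–3.3, Theorems 4.3, 5.2 and 6.7] obtained the theorem when the workers have linear orders. His bounds are $|\mathcal R|=O(|V||E|^2)$ and time $\log b^{\max}$ times a polynomial. In [K2] he treated choice functions on both sides, with the bound $O(|E|^2|F||W|)$ in the gapless case. That paper also gives a representation of pseudopolynomial size without (C), which we do not reprove.

Both papers start from the theorems of [AG] and analyze blocking edges case by case. They then prove an invariance property of routes and derive the isomorphism. To find $x^{\min}$, [K1] uses an augmenting-path algorithm followed by a separate theory of reversed rotations.

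The new step here is to study rotations among the *fixed points* that encode stable vectors. There the order is coordinatewise, and a rotation is a cycle in a digraph of outdegree at most one. No case analysis of blocking edges is needed, and reversed rotations are replaced by a reflection of the box. We use no result from [AG], [K1] or [K2]. The bound in part 3 and the fixed-point algorithm in Proposition 4 are also new.

Several ideas are borrowed:

- The fixed-point encoding and Lemma 1(a) follow Fleiner [F]; see also Hatfield and Milgrom [HM].
- Cycle popping is from Wilson [W].
- The "firing" in Section 3 is as in abelian networks [BL].
- Bisecting for a weight, and finding the order by withholding one rotation, are as in [K1].

Sections 2–4 contain the whole proof. Section 5 checks that our definitions agree with Karzanov's and shows that part 3 is sharp.

## 2. Cycle popping

Let $Q=\{u\in\mathbb Z^N:0\le u\le B\}$. Call $T:Q\to Q$ a *unit map* if every difference $T(u+\mathbf 1_i)-T(u)$ is zero or a unit vector. If the difference is $\mathbf 1_j$, we say that the *arrow* $i\to j$ *holds at* $u$.

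A unit map is monotone, and $\delta(u)=|T(u)|-|u|$ is nonincreasing. If arrows $i\to\sigma(i)$, $i\in S$, hold at $u$ and have distinct heads, then

$$T(u+\mathbf 1_S)=T(u)+\mathbf 1_{\sigma(S)}.\tag{2}$$

Indeed, "$\ge$" holds by monotonicity, and the left side has coordinate sum at most $|T(u)|+|S|$.

Let $\Phi$ be the set of fixed points of $T$. A directed cycle $K$ of arrows, possibly a loop, is *exposed at* $u$ if $u\in\Phi$ and all arrows of $K$ hold at $u$. At most one arrow leaves each index, so distinct cycles exposed at $u$ are disjoint. Write $[K]\in\{0,1\}^N$ for the indicator of the indices on $K$. To *pop* an exposed cycle $K$ is to pass from $u$ to $u+[K]$.

**Lemma 1.**

(a) *$\Phi$ is nonempty and closed under $\wedge$ and $\vee$.*

(b) *A pop leads to a fixed point, and every other exposed cycle stays exposed.*

(c) *If $u\le u'$ are fixed points, some sequence of pops leads from $u$ to $u'$.*

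*Proof.* (a) The iterates of $0$ increase to a fixed point. If $z=u\vee u'$ with $u,u'\in\Phi$, then $T(z)\ge z$ and $\delta(z)\le\delta(u)=0$, so $T(z)=z$. The argument for $\wedge$ is dual.

(b) Apply (2) to the arrows of the popped cycle. Then apply it to these arrows together with any one arrow of another exposed cycle.

(c) Suppose $D=\{i:u_i<u'_i\}$ is nonempty. Since $\delta$ vanishes between $u$ and $u'$, each $i\in D$ has an arrow $i\to j$ at $u$. Then $u+\mathbf 1_j=T(u+\mathbf 1_i)\le u'$, so $j\in D$. Hence $D$ contains an exposed cycle. Pop it and repeat. ∎

Let $u^0$ be the least fixed point. A pop sequence from $u^0$ to the greatest fixed point is *complete*. By (c), every pop sequence is part of a complete one. Let $\mathcal K$ be the set of cycles that are exposed somewhere.

**Lemma 2.** *The number $\xi_u(K)$ of pops of $K$ on the way from $u^0$ to $u\in\Phi$ does not depend on the pop sequence. The map $u\mapsto\xi_u$ is an isomorphism from $\Phi$ onto a sublattice $X$ of $\mathbb Z^{\mathcal K}$, with inverse $\xi\mapsto u^0+\sum_K\xi(K)[K]$.*

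*Proof.* Suppose $K$ is exposed at $u$, $K'$ is exposed at $u'$, both pass through $i$, and $u_i=u'_i$. A pop sequence from $u$ to $u\vee u'$ does not change coordinate $i$, so it never pops $K$. Thus $K$ is exposed at $u\vee u'$. So is $K'$, and since they meet, $K=K'$.

Consequently, in a pop sequence from $u^0$, the $h$-th popped cycle through $i$ depends only on $i$ and $h$. So for any $i$ on $K$, the number $\xi_u(K)$ is a nondecreasing function of $u_i$ alone. Such a function preserves minima and maxima. The formula for the inverse is immediate. ∎

Let $\tau$ be the greatest element of $X$; all its entries are positive. Write $K\lessdot L$ if, in every complete sequence, all pops of $K$ precede all pops of $L$. This is a strict partial order. By Lemmas 1(c) and 2, $K$ is exposed at $u$ if and only if $\xi_u+\mathbf 1_K\in X$.

Call $T$ *gapless* if the following holds for all $u\le z\le u'$ in $Q$: if $i\to j$ holds at $u$ and at $u'$, and $i\to j'$ holds at $z$, then $j'=j$. Let $A\ge1$ bound the number of arrows that hold somewhere.

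**Proposition 3.** *If $T$ is gapless, then $|\mathcal K|\le A$, and $X$ is the set of closed functions on $(\mathcal K,\tau,\lessdot)$.*

*Proof.* We start with two observations.

*Convexity: an arrow $i\to j$ that holds at fixed points $u\le u'$ holds at every $z\in Q$ between them.* Indeed, $\delta(u)=\delta(u'+\mathbf 1_i)=0$ forces $\delta(z)=\delta(z+\mathbf 1_i)=0$. So some arrow leaves $i$ at $z$, and by gaplessness it is $i\to j$.

*Freedom: if $0<\xi_u(K)<\tau(K)$, then $\xi_u\pm\mathbf 1_K\in X$.* Indeed, a complete sequence through $u$ pops $K$ at a point $\le u-[K]$ and at a point $\ge u$. By convexity, the arrows of $K$ hold at $u-[K]$ and at $u$. By (2), $u-[K]$ is fixed. So $K$ is exposed at both points.

To count the cycles, fix a complete sequence. Just after the last pop of $K$, some arrow of $K$ fails; assign it to $K$. By convexity this arrow never holds again in the sequence. So the assignment is injective, and $|\mathcal K|\le A$.

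Every member of $X$ is closed, by the definition of $\lessdot$. Conversely, let $g$ be closed. For all $K,L\in\mathcal K$ we find $\xi^{LK}\in X$ with

$$\xi^{LK}(L)\ge g(L),\qquad \xi^{LK}(K)\le g(K).$$

- If $K=L$, stop a complete sequence after $g(L)$ pops of $L$.
- If $K\lessdot L$, then $g(L)=0$ or $g(K)=\tau(K)$. Take $0$ or $\tau$, respectively.
- Otherwise some $\xi\in X$ has $\xi(L)>0$ and $\xi(K)<\tau(K)$. By freedom, we can raise $\xi(L)$ to $\tau(L)$ and lower $\xi(K)$ to $0$.

Since $X$ is a sublattice, $g=\bigvee_L\bigwedge_K\xi^{LK}$ belongs to $X$. ∎

## 3. The algorithm

The *reflection* $T^*(u)=B-T(B-u)$ is again a unit map. An arrow $i\to j$ holds for $T^*$ at $u$ exactly when it holds for $T$ at $B-u-\mathbf 1_i$. So $T^*$ has the same arrows as $T$, and it is gapless if $T$ is. Put $\beta=\log(2+\max_i B_i)$.

**Proposition 4.** *For a gapless unit map, $u^0$ and $(\mathcal K,\tau,\lessdot)$ can be computed with $O(AN\beta+A^2N)$ evaluations of $T$, and $O(N)$ arithmetic operations per evaluation.*

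*Proof.* **Finding one fixed point.** Call $T(u)_i-u_i$ the *excess* at $i$. We start from $u=0$, only ever raise coordinates, and keep all excesses nonnegative. Raising one coordinate does not lower the excess at any other. To *fire* $i$ is to replace $u_i$ by $T(u)_i$. Firing is a monotone operation on $Q$, and it keeps a nonnegative excess at $i$ nonnegative.

We also keep a pointer $\pi(i)\in\{1,\dots,N\}$ for each $i$, initially arbitrary. A raise of $u_i$ is a *surprise* if it increases $T(u)_j$ for some $j\ne\pi(i)$. A *round* has three steps.

1. Fire once each index that is not on a cycle of $\pi$, in an order in which $i$ comes before $\pi(i)$.

2. Treat the cycles $(i_1,\dots,i_k)$ of $\pi$ one after another, as follows. For $0\le t\le B_{i_1}-u_{i_1}$, *trial $t$* raises $u_{i_1}$ by $t$ and then fires $i_2,\dots,i_k$. Let $h(t)$ be the resulting excess at $i_1$. By monotonicity, $h(0)\ge0$ and $h(t)\ge h(t-1)-1$.

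   Call $t$ *final* if $h(t)\le0$ or trial $t$ contains a surprise. The largest $t$ is final. So bisection finds a final $t$ such that $t=0$ or $t-1$ is not final; this does not require finality to be monotone in $t$. Then $h(t)\ge0$. Carry out this trial and discard the others.

3. For each surprise that was carried out, reset $\pi(i)$ to an index $j$ witnessing it.

A round takes $O(N\beta)$ evaluations and raises each coordinate once, possibly by $0$.

Suppose a round carries out no surprise. Then the excess at each index $j$ is zero just after $j$ is fired or, if $j=i_1$, at the end of its trial. By that time all indices pointing to $j$ have been raised, so the excess stays zero. Thus the round ends at a fixed point.

Whenever $\pi(i)$ is reset to $j$, the arrow $i\to j$ holds at some point passed during that raise. For a fixed $i$ these points increase, and consecutive values of $j$ differ. By gaplessness they all differ. So there are at most $A$ resets, and a fixed point is reached within $A+1$ rounds.

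**Finding the poset.** Let $K$ be exposed at $u$. By freedom, $K$ can be popped $\tau(K)-\xi_u(K)$ times in succession. If $K$ is exposed at $u+\mu[K]$, where $\mu\ge0$, then by convexity it can be popped $\mu+1$ times from $u$. Hence $K$ is exposed at $u+\mu[K]$ exactly when $\mu<\tau(K)-\xi_u(K)$. Bisection finds this number with $O(N\beta)$ evaluations.

To *climb*, repeatedly choose an exposed cycle and pop it as often as possible. This reaches the greatest fixed point in at most $A$ steps. Climbing for $T^*$ from the reflection of any fixed point yields $B-u^0$. Climbing for $T$ from $u^0$ then yields $\mathcal K$ and $\tau$.

Finally, for each $K$, climb from $u^0$ as far as possible without choosing $K$. By Proposition 3, the exposed cycles are always the minimal unused ones. So the cycles left unused are $K$ and those $L$ with $K\lessdot L$. As $\tau$ is known, each of these climbs takes $O(AN)$ evaluations. ∎

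## 4. The market as a unit map

**Lemma 5.** *Let $C$ satisfy (A1)–(A3), and let $R(z)=z-C(z)$.*

(a) *$C(z\vee z')=C(C(z)\vee z')$.*

(b) *If $x$ is acceptable and $z\ge x$, then $C(z)=x$ if and only if no edge $e$ with $z(e)>x(e)$ is interesting at $x$.*

(c) *$R$ is a unit map, and it is gapless if $C$ satisfies (C).*

(d) *If $(a,c)$ is a tandem at $x$, then $c$ is not interesting at $x$.*

*Proof.* (a) By (A2), $C(z\vee z')\le C(z)\vee z'\le z\vee z'$. Apply (A1).

For the rest, note that (A2) says:

$$\text{if } z\le z' \text{ and } C(z)(e)<z(e), \text{ then } C(z')(e)\le C(z)(e).\tag{3}$$

(b) "Only if" follows from (A1). For "if", apply (3) to $x+\mathbf 1_e\le z$ for each $e$ with $z(e)>x(e)$. This gives $C(z)\le x$, and (A1) finishes the proof.

(c) By (3), $R$ is monotone. By (A3), $|R(z+\mathbf 1_a)|\le|R(z)|+1$. So $R$ is a unit map. By (A1),

$$\text{the loop } a\to a \text{ holds at } z \iff R(z+\mathbf 1_a)(a)>0.\tag{4}$$

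Thus a loop that holds at $z$ holds at every larger point at which $a$ is below capacity.

Now let $a\to c^k$ hold at $z^k$, where $z^1\le z^2\le z^3$ and $c^1=c^3$. If some $c^k$ equals $a$, then so does $c^3=c^1$, and hence so does $c^2$. Otherwise put $y^k=C(z^k)$. Then

$$C(z^k+\mathbf 1_a)=y^k+\mathbf 1_a-\mathbf 1_{c^k}\le y^k+\mathbf 1_a\le z^k+\mathbf 1_a,$$

so $(a,c^k)$ is a tandem at $y^k$ by (A1). By (a), $y^1\preceq y^2\preceq y^3$. Now (C) gives $c^2=c^1$.

(d) We may assume $x(c)<b(c)$. As $R(x+\mathbf 1_a)=\mathbf 1_c$, monotonicity and (4) give $R(x+\mathbf 1_a+\mathbf 1_c)=2\cdot\mathbf 1_c$. Since $R$ is a unit map and $R(x)=0$, this forces $R(x+\mathbf 1_c)=\mathbf 1_c$. ∎

Let $R_F,R_W$ be the maps $R$ for $C_F,C_W$. On $Q=\mathcal B\times\mathcal B$ define

$$T(p,r)=\big(R_W^*(r),\,R_F(p)\big)=\big(r+C_W(b-r),\ p-C_F(p)\big).$$

One may think of $p$ as the proposals made to firms and of $r$ as their rejections. Denote the indices of $p$ by $e^+$ and those of $r$ by $e^-$.

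By Lemma 5(c), applied at each vertex, $T$ is a unit map, and it is gapless under (C). Its arrows have the form $a^+\to c^-$ with $a,c$ at a common firm, or $c^-\to a^+$ with $c,a$ at a common worker. So we may take

$$A=\sum_v\deg(v)^2=\sum_{wf\in E}(\deg w+\deg f)\le|V||E|.\tag{5}$$

Put $\rho(p,r)=p-r$. The point $(p,r)$ is fixed exactly when $C_F(p)=C_W(b-r)=p-r$. We then say that it lies *over* $p-r$. Call a cycle $K$ *idle* if $\rho([K])=0$. For fixed points $u\le u'$,

$$\rho(u)=\rho(u')\iff\text{all cycles popped between $u$ and $u'$ are idle}.\tag{6}$$

Here "$\Leftarrow$" is linearity. For "$\Rightarrow$", (A1) shows that $C_F(p)$ is constant between $u$ and $u'$.

We identify a sequence $L=(a_1,c_1,\dots,a_k,c_k)$ with the cycle $a_1^+\to c_1^-\to\dots\to c_k^-\to a_1^+$. Then $\rho([L])=\chi^L$.

**Lemma 6.** *We have $\rho(\Phi)=\mathcal S$. Over each $x\in\mathcal S$ there is a greatest fixed point $\bar u$. The following three sets coincide: the rotations at $x$; the cycles exposed at $\bar u$; the non-idle cycles exposed at some point over $x$.*

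*Proof.* Let $(p,r)$ lie over $x$. By (A1), $x$ is acceptable for both sides. Apply Lemma 5(b) to $p=x+r$ and to $b-r$. An edge with $r(e)>0$ is not interesting for $C_F$, and an edge with $r(e)=0$ is not interesting for $C_W$. So $x$ is stable. Also $r$ vanishes on $I$, and so $r\le b-s$.

Conversely, let $x$ be stable, and put $\bar r=b-s$ and $\bar p=x+\bar r$. Then $\bar p$ exceeds $x$ only outside $I$, and $s$ exceeds $x$ only on $I$. Lemma 5(b) gives $C_F(\bar p)=C_W(s)=x$. So $\bar u=(\bar p,\bar r)$ is the greatest fixed point over $x$.

Consider the arrows at $\bar u$. Outside $I$ we have $\bar p=b$, so an arrow can leave $a^+$ only if $a\in I$. In that case $\bar p(a)=x(a)$, and Lemma 5(a) gives $C_F(\bar p+\mathbf 1_a)=C_F(x+\mathbf 1_a)$. Hence $a^+\to c^-$ holds exactly when $(a,c)$ is a tandem for $C_F$ at $x$, and then $c\notin I$ by Lemma 5(d). By the definition of $T$, the arrow $c^-\to a^+$ holds exactly when $C_W(s-\mathbf 1_c)=x-\mathbf 1_c+\mathbf 1_a$.

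These are the equations (1). The exposed cycles use $e^+$ only for $e\in I$, and $e^-$ only for $e\notin I$. So they are precisely the rotations at $x$, they are edge-disjoint, and none is idle. Finally, a non-idle cycle exposed at any point over $x$ is still exposed at $\bar u$, by (6) and Lemma 1. ∎

**Proof of the Theorem.** By Lemma 6, $\mathcal R$ is the set of non-idle cycles in $\mathcal K$. For $u,u'\in\Phi$, Lemma 5(a) gives $\rho(u\vee u')=C_F(\rho(u)\vee\rho(u'))$. Hence, by (6) and Lemma 2,

$$\rho(u)\preceq\rho(u')\iff\rho(u\vee u')=\rho(u')\iff \xi_u\le\xi_{u'}\text{ on }\mathcal R.$$

So $\omega(\rho(u))=\xi_u|_{\mathcal R}$ defines an order isomorphism from $\mathcal S$ onto the sublattice $X|_{\mathcal R}$ of $\mathbb Z^{\mathcal R}$. Its inverse is $\xi\mapsto x^{\min}+\sum_L\xi(L)\chi^L$, where $x^{\min}=\rho(u^0)$.

If $L$ is a rotation at $x$, popping it shows that $x+\chi^L$ is stable and $\omega(x+\chi^L)=\omega(x)+\mathbf 1_L$. Conversely, let $x\prec y$, and take $u$ over $x$ and $u'$ over $y$. The first non-idle pop from $u$ to $u\vee u'$ is a rotation $L$ at $x$ with $x+\chi^L\preceq y$. This proves part 1. It also shows that $L$ is a rotation at $x$ if and only if $\omega(x)+\mathbf 1_L\in X|_{\mathcal R}$.

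Now assume (C), and restrict $\tau$ and $\lessdot$ to $\mathcal R$. A closed function on $\mathcal K$ restricts to a closed function on $\mathcal R$. Conversely, a closed function on $\mathcal R$ has a closed extension: give an idle cycle its full weight if it lies below a rotation with positive value, and $0$ otherwise. So Proposition 3 and (5) give parts 2 and 3. Proposition 4 with $N=2|E|$ gives part 4. ∎

## 5. Complements

### Agreement with Karzanov's definitions

**Interesting edges.** In [K1], $e$ is interesting at $z$ if $C(z+t\mathbf 1_e)(e)>z(e)$ for some $t>0$. By (A2) one may take $t=1$, and by (A1) the condition is then $C(z+\mathbf 1_e)\neq z$.

**Linear orders satisfy (C).** A worker $w$ in [K1] chooses the best $q(w)$ available units in a linear order on $E_w$, or all units if there are fewer. This rule satisfies (A1)–(A3). If $(a,c)$ is a tandem at $z$, then $|z|=q(w)$ and $c$ is the worst edge in the support of $z$. Among vectors of size $q(w)$, this edge weakly improves along $\preceq$, which gives (C). So the Theorem applies when (C) is assumed only for firms, as in [K1].

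**Rotations.** For such a worker, let $c\in E_w\setminus I$ with $x(c)>0$. Then $C_W(s-\mathbf 1_c)$ is $x-\mathbf 1_c$ plus one unit of the best edge of $I\cap E_w$, if that set is nonempty. In that case $C_W(s)=x$ shows that $w$ fills its quota, and that no edge of $I\cap E_w$ is better than the worst edge $w$ uses. So the added edge is the "$W$-admissible edge" $a_w(x)$ of [K1]. Thus (1) describes the cycles of admissible edges and tandems, which are the rotations of [K1].

In [K2], the second equation of (1) is replaced by the following requirement on $c\notin I$ and $a\in I$: the vector $y=x-\mathbf 1_c+\mathbf 1_a$ is acceptable for $C_W$, and no edge of $I\setminus\{a\}$ is interesting for $C_W$ at $y$. This is equivalent by Lemma 5(b), because $a$ cannot be interesting at an acceptable $y$. Indeed, if $y(a)<b(a)$, then $R_W(x+2\cdot\mathbf 1_a)=2\cdot\mathbf 1_a$ and $R_W(y)=0$ force $R_W(y+\mathbf 1_a)=\mathbf 1_a$.

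**Weights.** Definition 3 of [K1] calls $\lambda$ feasible for a rotation $L$ at $x$ if $x+\lambda\chi^L\in\mathcal B$ and

$$C_F(x+\lambda\mathbf 1_a)=x+\lambda\mathbf 1_a-\lambda\mathbf 1_c$$

for every tandem $(a,c)$ of $L$. By Lemma 5(a) and the workers' linear orders, this says that $T(\bar u+\lambda\mathbf 1_i)=\bar u+\lambda\mathbf 1_j$ for every arrow $i\to j$ of $L$.

If $L$ can be popped $\lambda$ times from $\bar u$, these equations hold by convexity. Conversely, they imply the same equations for all smaller weights, since $T$ is a unit map. The argument for (2) then gives $T(\bar u+t)=\bar u+\sum_{(i\to j)\in L}t_i\mathbf 1_j$ for $0\le t\le\lambda[L]$, so $L$ can be popped $\lambda$ times. Hence the maximal feasible weight is $\tau(L)-\omega(x)(L)$.

### Sharpness of the bound

Take the complete bipartite graph with firms $f,g$ and workers $v_1,\dots,v_k,w_1,\dots,w_k$. All capacities and worker quotas equal $k$.

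- Each $v_i$ prefers $g$ to $f$, and each $w_j$ prefers $f$ to $g$.
- Firm $g$ has quota $k^2$ and a linear order with the $w_j$ on top, followed by $v_k>\dots>v_1$.
- Offered $z$, firm $f$ accepts everything from the $v_i$. From $w_j$ it accepts as much as possible up to the cap $\#\{i:z(v_if)<j\}$.

One more unit on $v_if$ lowers exactly one cap by one, namely that of $w_j$ with $j=z(v_if)+1$. Axioms (A1)–(A3) for $f$ follow directly. The only possible tandems of $f$ are these pairs $(v_if,w_jf)$, and $z(v_if)$ is nondecreasing along $\preceq$. So (C) holds.

Giving every worker $k$ units at its preferred firm is stable. From there, the cycles

$$L_{ij}=(v_if,\ w_jf,\ w_jg,\ v_ig),\qquad 1\le i,j\le k,$$

can be applied once each, in lexicographic order of $(i,j)$. Indeed, just before step $(i,j)$ we have $x(v_if)=j-1$, the edge $w_jf$ is at its cap $k-i+1$, and $v_i$ is the worst worker employed by $g$. So $(v_if,w_jf)$ and $(w_jg,v_ig)$ are tandems, and $v_if$ and $w_jg$ are the only edges of $I$ at $v_i$ and $w_j$. This gives $k^2$ distinct rotations, while $|V||E|=8k(k+1)$.
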